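# A short proof, and a correction, of the multiuser commitment capacity theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chou and Bloch stated capacity theorems for commitment over multiple-access and broadcast channels. We give one short, self-contained proof for all their settings. In our scheme, each bidder sends a random word over the noisy channel and masks its zero-padded message with a linear hash of that word. In our converse, a cheating bidder resamples its private data. This proves their colluding-bidder and broadcast theorems in full, together with their achievable region and sum-rate capacity for non-colluding bidders. Their one remaining assertion, that this region is the whole capacity region, is false. We give two counterexamples and prove a corrected statement.

## 1. Model and results

Alphabets are finite, random variables are discrete, and logarithms are binary. Bold letters denote words of length $n$. We write $[j]=\{1,\dots,j\}$, $X_T=(X_\ell)_{\ell\in T}$ and $R_T=\sum_{\ell\in T}R_\ell$. A channel $W$ is *non-redundant* if no row $W_x=W(\cdot|x)$ is a convex combination of the other rows.

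### The three settings of Chou and Bloch [1]

**Non-colluding bidders.** Each of $L$ bidders controls one input of a non-redundant memoryless channel $W(y|x_1,\dots,x_L)$. A verifier sees the output. Bidder $\ell$ holds $U_\ell=(A_\ell,S_\ell)$, consisting of a message from a set of size $\lceil 2^{nR_\ell}\rceil$ and private randomness. The verifier also has private randomness.

The commit phase consists of $n$ channel uses, interleaved with a noiseless two-way conversation $M_\ell$ between the verifier and each bidder $\ell$. Whatever bidder $\ell$ sends is a function of $U_\ell$ and its conversation so far. The verifier's replies to it depend on that conversation, the outputs so far, and the verifier's randomness. We write $V$ for the verifier's entire view.

To open, bidder $\ell$ announces $U_\ell$. The verifier tests this announcement using only $\mathbf Y$, $M_\ell$ and its own randomness.

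**Colluding bidders.** The bidders share their messages, randomness and conversation, and they open together. They therefore act as one bidder with input alphabet $\mathcal X_1\times\dots\times\mathcal X_L$.

**Broadcast.** One bidder is connected to $B$ verifiers by a broadcast channel whose marginals $X\to Y_b$ are non-redundant. The view $V_b$ of verifier $b$ consists of $\mathbf Y_b$, its own randomness, and all the conversations. The requirements below are imposed for each $b$.

Rates are *achievable* if the following hold as $n\to\infty$, uniformly in the messages or their distribution.

- **Correctness.** A true opening is rejected with probability $o(1)$.
- **Concealment.** $I(A_{[L]};V)=o(1)$.
- **Binding.** Suppose that after an honest commit phase a bidder computes a second opening from its own view. The probability that this opening carries a different message and that both openings are accepted is $o(1)$.

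The capacity region is the closure of the set of achievable rates.

The second opening must be allowed to depend on the bidder's view, as it does in [2] and in the proof of [1, Lemma 6]. If it had to be fixed in advance, every rate would be achievable: the bidder would publish a long random $S$, and the verifier would check only that $S$ is repeated.

### The theorem

For an input law $p$, put
$$\mathcal R(p)=\{R\ge 0:\ R_T\le H_p(X_T|Y)\ \text{ for all }T\subseteq[L]\},\qquad \mathcal R=\bigcup_{p\text{ product}}\mathcal R(p).$$
Call a scheme *feedback-free* if each word $\mathbf X_\ell$ is a function of $U_\ell$ alone. Its conversations may still be fully interactive.

**Theorem.**

**(a)** For colluding bidders, the capacity region is $\{R\ge0: R_{[L]}\le\max_p H_p(X_{[L]}|Y)\}$.

**(b)** For non-colluding bidders, the capacity region contains $\operatorname{conv}\mathcal R$, and the sum-rate capacity is $\max_{p\text{ product}}H_p(X_{[L]}|Y)$. The capacity region equals $\operatorname{conv}\mathcal R$ if $L\le2$. For every $L$, the capacity region of feedback-free schemes equals $\operatorname{conv}\mathcal R$.

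**(c)** The broadcast capacity is $\max_p\min_b H_p(X|Y_b)$.

Part (a) contains Theorem 1 of [1], which gives this sum rate and the inner bound $\bigcup_p\mathcal R(p)$. Part (c) is Theorem 3 of [1]. Part (b) contains the achievability and sum-rate assertions of Theorem 2 of [1].

That theorem also asserts that the non-colluding capacity region equals $\mathcal R$. **This assertion is false.** Section 4 shows that the convex hull is needed for $L=2$, and that feedback can beat even the convex hull for $L=3$. We do not determine the full region for $L\ge3$ with feedback.

### Previous work and what is new

Winter, Nascimento and Imai [2] found the single-user capacity $\max_p H_p(X|Y)$. Their proof uses an expurgated random code for achievability and a decoder for the message in the converse. Part (a) can also be deduced from their theorem by merging the bidders, but we do not use it. Hayashi [3] gave another achievability proof, and Hayashi and Warsi [4] gave a detailed converse for interactive protocols. The only multiuser proof I know is that of [1] and its conference version. The two proofs compare as follows.

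| Step | In [1] | Here |
|---|---|---|
| Scheme | Interactive; two hash functions and a random subset per bidder | One matrix and one noiseless message per bidder |
| Concealment | Three imported lemmas: distributed hashing, min-entropy smoothing, and conversion from distance to information | One use of Jensen's inequality and a moment bound |
| Binding | An imported typicality lemma | Chebyshev's inequality |
| Sum rate | Submodularity and Edmonds' theorem | The chain rule |
| Converse | Induction over rounds, then a decoder built from "good" sets and nested maxima; repeated for broadcast | One factorization and one resampling step for all three settings |

We use only textbook facts. The scheme also tests each non-colluding bidder separately, as the definition in [1] requires. The scheme in [1] uses a joint typicality test.

The ingredients have precedents:

- Masking with a hash, and combining Hamming distance with a statistical test, are standard in this subject [2, 5, 6].
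- The estimate in Lemma 2 is Hayashi's [7], split over subsets of users as in distributed hashing [8]. Treating key bits and public bits as one hash is familiar from random binning [9].
- The score is Brier's [10]. Additive scores were used for binding in [3].
- The factorization is the rectangle property of protocols. Resampling is the folklore attack on noiseless commitment.

What is new is the short proof obtained by combining them, the separate tests, and the correction in (b) with its counterexamples.

## 2. Achievability

Fix a product law $p=p_1\cdots p_L$. Let $w^\ell_x$ be the law of $Y$ when bidder $\ell$ inputs $x$ and the other bidders follow $p$. Let $J=\{\ell:R_\ell>0\}$.

**Proposition 1.** Suppose that $R_T<H_p(X_T|Y)$ for all nonempty $T\subseteq J$. Suppose also that, for each $\ell\in J$, the laws $w^\ell_x$ $(x\in\mathcal X_\ell)$ are distinct. Then $R$ is achievable by a feedback-free scheme.

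### The matrices

Put
$$d=\lceil n^{2/3}\rceil,\qquad m=\lceil n^{3/4}\rceil,\qquad r_\ell=\lceil nR_\ell\rceil+m,\qquad r_T=\sum_{\ell\in T}r_\ell .$$
Write messages as strings of $\lceil nR_\ell\rceil$ bits, and input letters as strings of $c$ bits for a constant $c$. Let $\mathbf X_{[L]}$ be i.i.d. with law $p$, and let $\mathbf Y$ be the channel output. For binary $r_\ell\times cn$ matrices $F_\ell$, put $K=(F_\ell\mathbf X_\ell)_{\ell\in J}$. Arithmetic on bit strings is modulo 2.

**Lemma 2.** With probability $1-o(1)$, independent uniformly random matrices $F_\ell$ have both of the following properties.

- **(D)** If $\mathbf x\neq\mathbf x'$ and $F_\ell\mathbf x$, $F_\ell\mathbf x'$ agree in their last $m$ bits, then $\mathbf x$ and $\mathbf x'$ differ in more than $d$ letters.
- **(U)** With the matrices held fixed, $\Delta:=r_J-H(K|\mathbf Y)\le 1/n$.

*Proof.* A random matrix maps each nonzero vector to a uniform vector. At most $(n2^c)^d$ vectors are supported on $d$ or fewer letters. So (D) fails with probability at most $L(n2^c)^d2^{-m}=o(1)$.

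For (U), note that $\Delta=\mathbb E\log\big(2^{r_J}P(K|\mathbf Y)\big)$. Fix a value $(\mathbf x_J,\mathbf y)$ of $(\mathbf X_J,\mathbf Y)$. Then $P(K|\mathbf y)$ is the total conditional probability of the tuples $\mathbf x'_J$ that have the same hash as $\mathbf x_J$.

Group all tuples $\mathbf x'_J$ by the set $T=\{\ell:\mathbf x'_\ell=\mathbf x_\ell\}$. Group $T$ has conditional probability at most $P(\mathbf x_T|\mathbf y)$. Each of its members has the same hash as $\mathbf x_J$ with probability $2^{r_T-r_J}$ over the matrices. Jensen's inequality, applied to the average over the matrices, gives
$$\mathbb E_F\Delta\ \le\ \mathbb E\log\Big(1+\sum_{\emptyset\ne T\subseteq J}2^{r_T}P(\mathbf X_T|\mathbf Y)\Big).$$

For $0<s\le1$ and $t_T\ge 0$ we have $s\ln(1+\sum t_T)\le\ln(1+\sum t_T^s)\le\sum t_T^s$. Since the letters are i.i.d. and $r_T=nR_T+o(n)$, it follows that
$$\mathbb E_F\Delta\le\frac{2^{o(n)}}{s\ln2}\sum_{\emptyset\ne T\subseteq J}\gamma_T(s)^n,\qquad \gamma_T(s)=2^{sR_T}\,\mathbb E\big[P(X_T|Y)^s\big].$$
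Here $\gamma_T(0)=1$ and $\gamma_T'(0)=(R_T-H_p(X_T|Y))\ln 2<0$. A small fixed $s$ therefore makes $\mathbb E_F\Delta$ exponentially small. Since $\Delta\ge0$, Markov's inequality gives (U). ∎

Fix matrices with these properties as part of the scheme.

### The scheme

For $\ell\in J$ define, with the Euclidean norm,
$$\varphi_\ell(x,y)=\kappa\big(\|w^\ell_x\|^2-2w^\ell_x(y)\big)-\kappa_\ell,\qquad \Phi_\ell(\mathbf x)=\sum_{i=1}^n\varphi_\ell(x_i,Y_i).$$
Because the laws $w_x^\ell$ are distinct, we can choose $\kappa$ so large that
$$\mathbb E_{Y\sim w^\ell_x}\big[\varphi_\ell(x',Y)-\varphi_\ell(x,Y)\big]=\kappa\|w^\ell_{x'}-w^\ell_x\|^2\ge1\qquad(x'\ne x).\tag{1}$$
Then choose $\kappa_\ell$ so that $\mathbb E\,\varphi_\ell(X_\ell,Y)=0$.

> **Commit.** Bidder $\ell$ draws $S_\ell=\mathbf X_\ell$ i.i.d. from $p_\ell$ and sends it over the noisy channel. If $\ell\in J$, it also sends $C_\ell=F_\ell\mathbf X_\ell+(A_\ell,0^m)$ noiselessly.
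>
> **Test.** Accept an opening $(a,\mathbf x)$ from bidder $\ell\in J$ if and only if $C_\ell=F_\ell\mathbf x+(a,0^m)$ and $|\Phi_\ell(\mathbf x)|\le d/4$.

A bidder outside $J$ has only one possible message and is always accepted.

### Proof of Proposition 1

*Correctness.* The score $\Phi_\ell(\mathbf X_\ell)$ is a sum of $n$ independent, bounded, centered terms. By Chebyshev's inequality, the test fails with probability $O(n/d^2)=o(1)$.

*Concealment.* The messages $A$ are independent of $(K,\mathbf Y)$, and given $A$, the tuple $C=(C_\ell)_{\ell\in J}$ is a translate of $K$. So for any law of $A$,
$$I(A;\mathbf Y,C)=H(C|\mathbf Y)-H(C|\mathbf Y,A)\le r_J-H(K|\mathbf Y)\le 1/n .$$

*Binding.* Condition on bidder $\ell$'s true opening $(a,\mathbf x)$ and on any coins it uses to cheat. The bidder has received nothing, so this fixes its second opening $(a',\mathbf x')$. The outputs $Y_i$ remain independent, with laws $w^\ell_{x_i}$.

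Suppose $a'\ne a$ and both openings satisfy the linear equation. Then $F_\ell\mathbf x+F_\ell\mathbf x'=(a+a',0^m)\neq0$. By (D), the two words differ in more than $d$ letters. By (1), the difference $\Phi_\ell(\mathbf x')-\Phi_\ell(\mathbf x)$ has mean greater than $d$, and its variance is $O(n)$. If both openings are accepted, this difference is at most $d/2$. By Chebyshev's inequality, that has probability $O(n/d^2)$. ∎

### The direct parts of the Theorem

**(a)** Apply Proposition 1 to the single merged bidder. The rows of a non-redundant channel are distinct.

**(c)** Take one bidder and $R<\min_bH_p(X|Y_b)$. By the union bound, one matrix satisfies Lemma 2 for all $B$ outputs. Each verifier uses the score of its own channel.

**(b)** Let $R\in\mathcal R(p)$ with $p$ a product law. Multiplying $R$ by $1-\varepsilon$ makes the inequalities strict for all nonempty $T\subseteq J$.

To make the laws $w^\ell_x$ distinct, replace each $p_k$ by $(1-t)p_k+t\delta_k$, where $\delta_k$ is any point mass. For $x\ne x'$, the quantity $\|w_x^\ell-w_{x'}^\ell\|^2$ is a polynomial in $t$. It is nonzero at $t=1$, where it compares two rows of $W$. It is therefore nonzero for all small $t>0$, and for such $t$ the strict inequalities persist. Proposition 1 now shows that $\mathcal R$ lies in the capacity region.

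Finally, split each message into two parts and run two schemes in succession with independent randomness. The error probabilities and leakages at most add. This time sharing gives $\operatorname{conv}\mathcal R$.

## 3. Converse

Take a sequence of schemes achieving $R$, and let the messages be independent and uniform. In settings (a) and (c) there is one bidder. In (c), let $V$ be the joint view of all verifiers and let $M_1$ consist of all the conversations.

Stop the commit phase at any moment. The joint law of the private data, the inputs so far and the view so far factors as
$$P(u_{[L]},\mathbf x_{[L]},v)=g(\mathbf x_{[L]},v)\prod_\ell f_\ell(u_\ell,\mathbf x_\ell,m_\ell).\tag{2}$$
Here $f_\ell$ is $P(u_\ell)$ times the indicator that bidder $\ell$, holding $u_\ell$ and hearing the replies in $m_\ell$, sends the inputs $\mathbf x_\ell$ and its own part of $m_\ell$. The factor $g$ is the product of the channel probabilities, the probability of the verifier's randomness, and the indicator that the verifier's replies are those in $v$.

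**Lemma 3.** At the end of the commit phase, $H(A_\ell|\mathbf X_\ell,M_\ell)=o(n)$.

*Proof.* Let bidder $\ell$ draw a fresh sample $\tilde U_\ell=(\tilde A_\ell,\tilde S_\ell)$ from the conditional law of $U_\ell$ given $(\mathbf X_\ell,M_\ell)$. By (2), $U_\ell$ and $V$ are independent given $(\mathbf X_\ell,M_\ell)$. Hence $(\tilde U_\ell,V)$ has the same law as $(U_\ell,V)$.

By correctness, both openings are accepted with probability $1-o(1)$. By binding, it follows that $\Pr[\tilde A_\ell\ne A_\ell]=o(1)$. Since $\tilde A_\ell$ was generated from $(\mathbf X_\ell,M_\ell)$ alone, Fano's inequality finishes the proof. ∎

Let $T$ be a set of bidders, and let $Q_i$ be any function of $V$ and the inputs of $T$ before time $i$. Concealment, Lemma 3 and the chain rule give, in that order,
$$nR_T\le H(A_T|V)+o(1)\le H(\mathbf X_T|V)+o(n)\le\sum_{i=1}^nH(X_{T,i}|Y_i,Q_i)+o(n).\tag{3}$$

**(a)** Take $Q_i$ constant. Each summand is at most $\max_pH_p(X_{[L]}|Y)$.

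**(c)** The view $V_b$ contains all the conversations, so (3) also holds with $V_b$ and $\mathbf Y_b$. Take $Q_i$ constant, and let $\bar p$ be the average of the laws of $X_1,\dots,X_n$. Concavity of conditional entropy gives $R\le H_{\bar p}(X|Y_b)+o(1)$ for every $b$, with the same $\bar p$.

**(b)** Let $\lambda\ge0$ be a weight vector. Relabel the bidders so that $\lambda_1\ge\dots\ge\lambda_L$, and put $\lambda_{L+1}=0$. Then
$$\lambda\cdot R=\sum_j(\lambda_j-\lambda_{j+1})R_{[j]}.\tag{4}$$
In each of two cases, we choose $Q_i$ so that the inputs at time $i$ are independent given $Q_i$.

1. *The scheme is feedback-free.* Take $Q_i$ constant.
2. *The weights satisfy $\lambda_1=\dots=\lambda_{L-1}$.* Let $Q_i$ consist of the verifier's view just before the $i$th channel use and the past inputs of bidders $1,\dots,L-1$. Fix its value and sum (2) over the past inputs of bidder $L$. The result is a product of functions of the individual $u_\ell$. So the $U_\ell$ are independent given $Q_i$, and hence so are the next inputs. Only the sets $[L-1]$ and $[L]$ can have nonzero weight in (4), and this $Q_i$ is allowed in (3) for both.

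In either case, given $Q_i$, the output $Y_i$ is obtained by passing a product law through $W$. Substitute (3) into (4), bound the average over $i$ and $Q_i$ by a maximum, and let $n\to\infty$. This gives
$$\lambda\cdot R\le\max_{p\text{ product}}\sum_j(\lambda_j-\lambda_{j+1})H_p(X_{[j]}|Y)=\max_{p\text{ product}}\lambda\cdot\rho(p),\tag{5}$$
where $\rho_j(p)=H_p(X_j|X_{[j-1]},Y)$. The point $\rho(p)$ lies in $\mathcal R(p)$, because
$$\sum_{j\in T}\rho_j(p)\le\sum_{j\in T}H_p(X_j|X_{T\cap[j-1]},Y)=H_p(X_T|Y),$$
with equality for $T=[L]$.

The vector $\lambda=(1,\dots,1)$ falls under case 2. So (5) gives the sum-rate bound for every $L$, with feedback allowed, and the maximizing point $\rho(p)$ attains it.

If $L\le2$ or the scheme is feedback-free, then (5) holds for every $\lambda\ge0$. The set $\operatorname{conv}\mathcal R$ is compact, convex, and closed under setting coordinates to zero. Any nonnegative point outside it is therefore strictly separated from it by some $\lambda\ge0$. Hence $R\in\operatorname{conv}\mathcal R$. This completes the proof of the Theorem. ∎

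## 4. Why Theorem 2 of [1] needs correcting

The converse in [1] evaluates the inputs at a uniformly random time. The resulting law need not be a product law, and the following examples show that the conclusion itself fails. Both channels are non-redundant, because every input can produce an output that no other input can.

### Example 1: the convex hull is needed

Let $L=2$ and $\mathcal X_1=\mathcal X_2=\{0,1,*\}$. The output is $(x_1,x_2)$, except that if exactly one input is $*$, the other is erased with probability $1/2$.

For a product law, put $\alpha=\Pr[X_1=*]$ and $\beta=\Pr[X_2=*]$. An input is uncertain only when it is erased, and it is then a bit. So
$$H(X_1|Y)\le\tfrac12(1-\alpha)\beta,\qquad H(X_2|Y)\le\tfrac12\alpha(1-\beta).$$
Every point of $\mathcal R$ therefore satisfies $R_1R_2\le1/64$.

Letting one bidder send $*$ and the other a uniform bit shows that $(\frac12,0)$ and $(0,\frac12)$ lie in $\mathcal R$. So their midpoint $(\frac14,\frac14)$ is in the capacity region. It is not in $\mathcal R$, since $1/16>1/64$.

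### Example 2: with three bidders, feedback beats the convex hull

Let all three inputs lie in $\mathbb Z_q$, with $q=512$. With probability $1/2$ the output is the triple $(x_1,x_2,x_3)$. Otherwise it is the pair
$$\big(x_2-x_3,\ \ x_1+x_2\cdot\mathbf 1\{x_2=x_3\}\big).$$

For a product law, put $t_j=p_2(j)p_3(j)$ and $t=\sum_jt_j\le1$. The output determines $X_1$ unless it is a pair with first entry $0$. That event has probability $t/2$, and on it $X_1$ is determined by $Y$ and $X_2$. Summing over the $j$ with $t_j>0$, we get
$$H(X_1|Y)\le\frac12\sum_jt_j\log\frac t{t_j}\le\sum_jt_j\log\frac1{\sqrt{t_j}}\le\sum_j\sqrt{t_j}\le1.$$
The last two steps use $\log u\le u$ and the Cauchy–Schwarz inequality. Thus $R_1\le1$ throughout $\operatorname{conv}\mathcal R$.

Now use the channel in blocks of two.

1. The bidders send $(0,Z,Z')$, where $Z$ and $Z'$ are independent and uniform. The output determines $Z-Z'$. The verifier tells this value to bidder 3, who thereby learns $Z$.
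2. The bidders send $(X,Z,Z)$, where $X$ is bidder 1's letter.

This defines a memoryless channel from $X$ to the two outputs. Its rows are distinct, and the value fed back is a function of its output.

With probability $\frac14(1-\frac1q)$, both outputs are pairs and $Z\ne Z'$. This event is visible in the outputs. On it they equal $(Z-Z',0)$ and $(0,X+Z)$, which are jointly independent of $X$. For uniform $X$, the conditional entropy of $X$ given the outputs is therefore at least
$$\tfrac14\big(1-\tfrac1q\big)\log q=\tfrac94\cdot\tfrac{511}{512}>2.2 .$$
Apply Proposition 1 with one bidder to this block channel. It shows that $(1.1,0,0)$ is achievable per use of the original channel. This point lies outside $\operatorname{conv}\mathcal R$.

## 5. Remark: cheating during the commit phase

The binding definition in [2] also lets the bidder cheat while committing. Our scheme achieves the same rates under that definition after a change of score. For non-colluding bidders, this version tests all openings together, as the scheme in [1] does.

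By non-redundancy and hyperplane separation, each joint input $x$ has a function $\psi(x,\cdot)$ with mean $0$ under $W_x$ and mean at least $1$ under every other row. Accept if all the linear equations hold and $|\sum_i\psi(x_i,Y_i)|\le d/4$. Correctness and concealment follow as before. The verifier sends nothing, so it cannot gain by deviating.

Now let the bidders jointly send any word $\mathbf z$ and any strings $C_\ell$. By (D), two openings that satisfy the equations and carry different messages differ in more than $d$ letters. One of them therefore differs from $\mathbf z$ in more than $d/2$ letters. Its score has mean greater than $d/2$ and variance $O(n)$, so it is accepted with probability $O(n/d^2)$.

The converse also covers joint tests, since by (2) resampling $U_\ell$ preserves the law of $(U_1,\dots,U_L,V)$.
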